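\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Kalman condition for the null controllability of $m$ heat equations\\ coupled through their boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

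\begin{abstract}
We study a system of $m$ heat equations in a smooth bounded domain of $\R^N$ whose only coupling is a constant matrix boundary condition. The control acts in an arbitrary set of positive measure, which may be far from the boundary. We prove that the system is null controllable, in any time, if and only if a Kalman rank condition holds. In particular, one scalar control drives to zero any finite family of heat equations with pairwise distinct Dirichlet, Neumann or Robin conditions. The proof combines a B\'ezout identity for the resolvent with a Carleman estimate that uses no boundary condition. We also obtain a spectral inequality and the local controllability of systems with nonlinear reactions at the wall.
\end{abstract}

\section{Introduction}

A single heat equation is null controllable from any open set and in any time \cite{FI,LR}. For systems with fewer controls than equations, the answer depends on where the coupling takes place (see the survey \cite{survey}). A constant coupling in the whole domain leads to a Kalman rank condition \cite{ABDG}; see \cite{ChenLB} for a recent result with measurable control sets. When the coupling region and the control region are disjoint, positive results have been obtained under geometric control conditions on both regions \cite{AL}, and a minimal time can appear even in dimension one \cite{ABGT}.

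Here we consider components that interact \emph{only on the boundary}, as for chemical species that diffuse in a vessel and react on its wall. An interior control is then separated from the coupling. This class also contains the problem of steering, by one common control, several equations that differ only by their boundary conditions, a question which goes back to Russell \cite{Russell} and Lions \cite{Lions} for waves. The closest result is due to Burq and Moyano \cite{BM}: by gluing two copies of the domain, they control simultaneously the Dirichlet and the Neumann heat equations. Two parabolic equations with Kirchhoff-type conditions and a boundary control are studied in dimension one in \cite{BBH}, and the approximate boundary controllability of waves with coupled Robin conditions is studied in \cite{LiRao}. To our knowledge, the null controllability in dimension $N\geq2$ has remained open for three or more different boundary conditions, and for cascades of three or more equations coupled at the boundary. Our aim is to give a necessary and sufficient condition for any number of equations.

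We now describe the setting. Let $\Omega\subset\R^N$, $N\geq2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer normal $n$. Let $\omega\subset\Omega$ be a measurable set of positive measure. For $T>0$ we write $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. We consider
\begin{equation}\label{sys}
\begin{cases}
\partial_t y-\Delta y=Bv1_\omega &\text{in }Q,\\
(I-P)y=0,\quad P\partial_n y+Ay=0 &\text{on }\Sigma,\\
y(\cdot,0)=y_0 &\text{in }\Omega.
\end{cases}
\end{equation}
The state $y$ has values in $\R^m$ and the control $v$ in $\R^r$. The matrix $P$ is an orthogonal projection of $\R^m$, the matrix $A\in\mathcal M_m(\R)$ satisfies $A=PAP$, and $B\in\mathcal M_{m,r}(\R)$. We do not assume that $A$ is symmetric or diagonalizable. The relevant condition is
\begin{equation}\label{K}
\operatorname{rank}\big[(I-P)B\,\big|\,PB\,\big|\,AB\,\big|\,\cdots\,\big|\,A^{m-1}B\big]=m.
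\end{equation}
For $P=I$, this is the usual Kalman condition for the pair $(A,B)$.

\begin{theorem}\label{T1}
Assume \eqref{K} and let $\alpha>1$. There exists $C>0$ such that, for any $T>0$ and any $y_0\in L^2(\Omega)^m$, there is a control satisfying
$$
\|v\|_{L^\infty(\omega\times(0,T))}\leq Ce^{C/T^\alpha}\|y_0\|_{L^2(\Omega)}
$$
for which the solution of \eqref{sys} satisfies $y(\cdot,T)=0$. If \eqref{K} fails, then \eqref{sys} is neither null controllable nor approximately controllable, in any time.
\end{theorem}

\begin{remark}\label{Rex}
Condition \eqref{K} holds with one scalar control in the following two cases.
\begin{enumerate}
\item \emph{Simultaneous control.} The components solve $\partial_ty_i-\Delta y_i=v1_\omega$ with $\partial_ny_i+a_iy_i=0$, where $a_1,\dots,a_m\in\R\cup\{\infty\}$ are pairwise distinct and $a_i=\infty$ stands for the Dirichlet condition. Here \eqref{K} reduces to the nonvanishing of a Vandermonde determinant. The situation of \cite{BM} is $m=2$, $\{a_1,a_2\}=\{0,\infty\}$.
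\item \emph{Boundary cascade.} The control acts only on $y_1$, and $\partial_ny_1=0$, $\partial_ny_i=y_{i-1}$ for $2\leq i\leq m$.
\end{enumerate}
\end{remark}

In the symmetric case we obtain a spectral inequality of Lebeau--Robbiano type.

\begin{theorem}\label{T2}
Assume \eqref{K} and $A=A^\top$, and let $\varepsilon>0$. There exists $C>0$ with the following property. If $\Lambda\geq1$ and $u$ is a sum of eigenfunctions of $-\Delta$ with the boundary conditions of \eqref{sys} and with eigenvalues at most $\Lambda$, then
$$
\|u\|_{L^2(\Omega)}\leq Ce^{\Lambda^{1/2+\varepsilon}}\|B^\top u\|_{L^1(\omega)}.
$$
\end{theorem}

In the first case of Remark \ref{Rex}, this bounds each $u_i$ in $\Omega$ by the single function $u_1+\dots+u_m$ in $\omega$. Our last result concerns the nonlinear system
\begin{equation}\label{sysNL}
\begin{cases}
\partial_t y-\Delta y=Bv1_\omega &\text{in }Q,\\
\partial_n y+F(y)=0 &\text{on }\Sigma,\\
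y(\cdot,0)=y_0 &\text{in }\Omega.
\end{cases}
\end{equation}

\begin{theorem}\label{T3}
Let $F\in C^2(\R^m;\R^m)$ and $y_*\in\R^m$ satisfy $F(y_*)=0$, and assume \eqref{K} with $P=I$ and $A=F'(y_*)$. For any $T>0$ there exists $\delta>0$ such that, if $\|y_0-y_*\|_{L^\infty(\Omega)}\leq\delta$, there is a bounded control $v$ for which \eqref{sysNL} has a bounded weak solution with $y(\cdot,T)=y_*$.
\end{theorem}

\begin{remark}
For one equation, the optimal exponents corresponding to $\alpha$ and $1/2+\varepsilon$ are $1$ and $1/2$ (see \cite{LRL}). We come arbitrarily close to these values but do not reach them. We also need a smooth boundary, whereas \cite{BM} allows limited regularity.
\end{remark}

\begin{remark}
Theorem \ref{T1} is false for distinct diffusion coefficients $\nu_i$. Consider in a ball the cascade $\partial_ny_1=0$, $\nu_i\partial_ny_i=y_{i-1}$ with $m=3$ and a control on $y_1$. The adjoint boundary conditions are $\nu_1\partial_n\varphi_1=\varphi_2$, $\nu_2\partial_n\varphi_2=\varphi_3$, $\partial_n\varphi_3=0$. Take $\varphi_1=0$, a radial Dirichlet eigenfunction $\varphi_2$, and a nonconstant radial Neumann eigenfunction $\varphi_3$ normalized by $\varphi_3=\nu_2\partial_n\varphi_2$ on $\Gamma$. If their eigenvalues satisfy $\nu_2\lambda_D=\nu_3\lambda_N$, this is an unobservable mode.
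\end{remark}

After reversing time, the adjoint system of \eqref{sys} reads
\begin{equation}\label{adj}
\begin{cases}
\partial_t\varphi-\Delta\varphi=0 &\text{in }Q,\\
(I-P)\varphi=0,\quad P\partial_n\varphi+A^\top\varphi=0 &\text{on }\Sigma,\\
\varphi(\cdot,0)=\varphi_0 &\text{in }\Omega,
\end{cases}
\end{equation}
and the positive part of Theorem \ref{T1} is dual to the observability inequality
\begin{equation}\label{obs}
\|\varphi(\cdot,T)\|_{L^2(\Omega)}\leq e^{C/T^\alpha}\iint_{\omega\times(0,T)}|B^\top\varphi|\dd x\dd t\qquad(T\text{ small}).
\end{equation}

Let us explain why this inequality cannot come from a local argument at the boundary. For the cascade with $m=3$, the relation $\varphi_1\equiv0$ gives only $\varphi_2=0$, $\partial_n\varphi_2=\varphi_3$ and $\partial_n\varphi_3=0$ on $\Gamma$. Near an analytic piece of $\Gamma$, these conditions have many nonzero local solutions by the Cauchy--Kovalevskaya theorem.

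We use a global argument in two parts. First, we write the resolvent of \eqref{adj} in terms of one scalar Helmholtz problem with an absorbing boundary condition. All the boundary operators that appear are polynomials in a single operator, so they commute. Condition \eqref{K} and the Nullstellensatz then give a B\'ezout identity, which recovers $\varphi$ from $B^\top\varphi$ in the whole of $\Omega$ with a loss that is polynomial in the frequency. This is related in spirit to the algebraic solvability of \cite{CL}, although our operators are not differential.

Second, we must pass from $\omega$ to the whole of $\Omega$ for the function $B^\top\varphi$, which satisfies no boundary condition of its own. We use a Carleman weight that is constant on $\Gamma$, and we absorb the boundary contributions by the regularity of the full system. This device comes from the works of Guerrero \cite{Gue} and Coron and Guerrero \cite{CG} on the Stokes system, and is applied to $m$ coupled systems in \cite{TTW}. We combine it with a Gaussian transform to an elliptic equation, as in \cite{Rob}. The polynomial loss in the first part is what makes the absorption possible.

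The plan is the following. Section \ref{S2} contains trace and resolvent estimates and a functional calculus. In Section \ref{S3} we state and prove the key spectral estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are deduced from it in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Functions are complex valued, except for the states and the controls of \eqref{sys} and \eqref{sysNL}. We denote by $\|\cdot\|$ and $\|\cdot\|_\Gamma$ the norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and by $\gamma$ the trace on $\Gamma$. We set $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The letter $C$ stands for constants that may depend on $\Omega,\omega,P,A,B$ and on fixed exponents, but not on the large parameters $k$ and $\mu$. For $k\geq1$ we set
$$
\mathcal N_k(u)=\|u\|+k^{-2}\|u\|_{H^2(\Omega)},\qquad\text{so that}\quad\|u\|_{H^1(\Omega)}\leq Ck\,\mathcal N_k(u).
$$

\subsection{Trace estimates}

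The first inequality below is a stationary form of a trace estimate of Tataru \cite{Tat} (see also \cite{BHT}). We give an elementary proof.

\begin{lemma}\label{Ltrace}
For $k$ large enough, $u\in H^2(\Omega)$ and $\lambda\in\R$, we have, with $C$ independent of $\lambda$,
\begin{align}
\|\gamma u\|_\Gamma&\leq C\big(k^{1/3}\mathcal N_k(u)+k^{-1}\|(\Delta+\lambda)u\|+k^{-2/3}\|\partial_nu\|_\Gamma\big),\label{tr1}\\
\|\nabla_\Gamma\gamma u\|_\Gamma&\leq C\big(k\|\gamma u\|_\Gamma+\|\partial_nu\|_\Gamma+k^{-1/2}\|(\Delta+k^2)u\|+k^{5/6}\mathcal N_k(u)\big).\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
We start with the equation $a''+\nu a=g$ on $(0,\delta)$, with $\nu\in\R$. If $\nu=-\tau^2$ and $\tau\delta\geq1$, we multiply it by $\theta(\rho/\delta)e^{-\tau\rho}$, where $\theta=1$ on $[0,1/2]$ and $\theta=0$ near $1$. Two integrations by parts give
\begin{equation}\label{ode1}
\tau|a(0)|\leq|a'(0)|+C\tau^{-1/2}\|g\|_{L^2(0,\delta)}+C\tau^{3/2}e^{-\tau\delta/2}\|a\|_{L^2(0,\delta)}.
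\end{equation}
We also have, uniformly in $\nu\in\R$,
\begin{equation}\label{ode2}
|a(0)|\leq C\big(\delta^{-1/2}\|a\|_{L^2(0,\delta)}+\delta|a'(0)|+\delta^{3/2}\|g\|_{L^2(0,\delta)}\big).
\end{equation}
By scaling it is enough to check this for $\delta=1$. For $\nu<-1$ it follows from \eqref{ode1}. For $\nu\geq-1$ it follows from Duhamel's formula, because $\sin(\sqrt\nu\rho)/\sqrt\nu$ is uniformly bounded on $(0,1)$ and $\int_0^1\cos^2(\sqrt\nu\rho)\dd\rho$ is uniformly bounded from below.

Now let $\delta=k^{-2/3}$ and use normal coordinates $(x',\rho)\in\Gamma\times(0,\delta)$. In these coordinates, $|\Delta u-\partial_\rho^2u-\Delta_\Gamma u|\leq C(\rho|\nabla^2u|+|\nabla u|)$. Hence $g=(\partial_\rho^2+\Delta_\Gamma+\lambda)u$ satisfies
$$
\|g\|_{L^2(\Gamma\times(0,\delta))}\leq C\big(\|(\Delta+\lambda)u\|+k^{4/3}\mathcal N_k(u)\big).
$$
We expand $u$ and $g$ in an orthonormal basis of eigenfunctions of $-\Delta_\Gamma$, with eigenvalues $\nu_j$. The coefficients satisfy $a_j''+(\lambda-\nu_j)a_j=g_j$. Squaring \eqref{ode2} and summing over $j$ gives \eqref{tr1}.

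For \eqref{tr2} we take $\lambda=k^2$. The modes with $\nu_j\leq2k^2$ contribute at most $\sqrt2\,k\|\gamma u\|_\Gamma$. For the other modes we apply \eqref{ode1} with $\tau^2=\nu_j-k^2\geq\max(k^2,\nu_j/2)$. Since $\tau\delta\geq\tau^{1/3}$, the factor $\tau^{3/2}e^{-\tau\delta/2}$ is bounded, and summation gives \eqref{tr2}.
\end{proof}

\subsection{A scalar problem with an absorbing boundary condition}

For $z,\eta\in\C$, $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$, we consider the weak solutions $w\in H^1(\Omega)$ of
\begin{equation}\label{imp}
-\Delta w-zw=f\quad\text{in }\Omega,\qquad\partial_nw+\eta w=g\quad\text{on }\Gamma.
\end{equation}
We call $(z,\eta)$ \emph{regular} if this problem is uniquely solvable for all data. In that case we write
$$
w=\cR f+\cK g,\qquad\cG=\gamma\cK:L^2(\Gamma)\to L^2(\Gamma).
$$
The pair $(0,1)$ is regular by coercivity. Any pair with $\Im\eta\neq0$ and $\Im\eta\,\Im z\leq0$ is regular by the Fredholm alternative. Indeed, if $f=0$ and $g=0$, the imaginary part of the energy identity gives $\gamma w=0$, and hence $\partial_nw=0$. The extension of $w$ by zero is then a compactly supported solution of $(\Delta+z)w=0$ in $\R^N$, so it vanishes.

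Estimates of the following kind are known (see \cite{BSW}). We include a proof, valid in any dimension.

\begin{proposition}\label{Pimp}
There exists $b_0\in(0,1/2)$ such that $(\zeta^2,1-i\zeta)$ is regular for $|\Im\zeta|<2b_0$. In this strip, the operator $\mathcal S(\zeta):(f,g)\mapsto(w,\gamma w)$ on $L^2(\Omega)\times L^2(\Gamma)$ is holomorphic and satisfies $\|\mathcal S(\zeta)\|\leq C/\langle\zeta\rangle$.
\end{proposition}

\begin{proof}
For real $\zeta$ the pair is regular, and $\mathcal S$ is continuous. By complex conjugation, it is enough to prove the bound on the real axis for $\zeta=k$ large and positive.

Suppose first that $g=0$. The energy identity gives
\begin{equation}\label{en}
k\|\gamma w\|_\Gamma^2\leq\|f\|\,\|w\|,\qquad\|\nabla w\|^2+\|\gamma w\|_\Gamma^2=k^2\|w\|^2+\Re\int_\Omega f\bar w\dd x.
\end{equation}
Thus $\|w\|_{H^1}\leq C(k\|w\|+k^{-1}\|f\|)$. Elliptic regularity for the Neumann problem gives $\|w\|_{H^2}\leq C(\|\Delta w\|+k\|w\|_{H^1})$, so that $\mathcal N_k(w)\leq C(\|w\|+k^{-2}\|f\|)$. Rellich's identity reads
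\begin{multline*}
Nk^2\|w\|^2-(N-2)\|\nabla w\|^2=2\Re\int_\Omega f\,x\cdot\nabla\bar w\dd x\\
+\int_\Gamma\Big(2\Re(\partial_nw\,x\cdot\nabla\bar w)-(x\cdot n)\big(|\nabla w|^2-k^2|w|^2\big)\Big)\dd x'.
\end{multline*}
We combine it with \eqref{en}, with $\|\partial_nw\|_\Gamma\leq2k\|\gamma w\|_\Gamma$ and with \eqref{tr2}. This yields
$$
k^2\|w\|^2\leq C\big(\|f\|\,\|w\|_{H^1}+k^2\|\gamma w\|_\Gamma^2+\|\nabla_\Gamma\gamma w\|_\Gamma^2\big)\leq C\big(k\|f\|\,\|w\|+\|f\|^2+k^{5/3}\|w\|^2\big).
$$
For large $k$ we get $\|w\|\leq C\|f\|/k$, and then $\|\gamma w\|_\Gamma\leq C\|f\|/k$ by \eqref{en}.

Suppose next that $f=0$. The energy identity gives $\|\gamma w\|_\Gamma\leq\|g\|_\Gamma/k$. Let $w'$ be the solution with data $(\bar w,0)$. The bilinear form of \eqref{imp} is symmetric, so $\|w\|^2=\int_\Gamma g\,\gamma w'\dd x'\leq C\|g\|_\Gamma\|w\|/k$. This proves the bound on the real axis.

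Finally, if $\xi=\Re\zeta$, the problem at $\zeta$ is equivalent to
$$
(w,\gamma w)=\mathcal S(\xi)\big(f+(\zeta^2-\xi^2)w,\ g+i(\zeta-\xi)\gamma w\big).
$$
For $|\Im\zeta|\leq1$ the perturbation has norm at most $C|\Im\zeta|$, and a Neumann series gives the bound in a strip. Holomorphy follows because the bilinear form is polynomial in $\zeta$.
\end{proof}

\subsection{The adjoint operator and its functional calculus}

We set $D=I-P+A^\top$ and define in $L^2(\Omega)^m$ the operator
$$
\mathcal D(\cL)=\{u\in H^2(\Omega)^m:\ D\gamma u+P\partial_nu=0\},\qquad\cL u=-\Delta u.
$$
Since $A=PAP$, this boundary condition is the one in \eqref{adj}. The operator $\cL$ is associated with the form $\int_\Omega\nabla u:\nabla\bar w+\int_\Gamma A^\top\gamma u\cdot\gamma\bar w$ on $\{u\in H^1(\Omega)^m:(I-P)\gamma u=0\}$. It has compact resolvent, and $-\cL$ generates an analytic semigroup. In an orthonormal basis adapted to $P$, each component satisfies either a Dirichlet condition or a Neumann condition with data of lower order. Therefore
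\begin{equation}\label{reg}
\|u\|_{H^{2j}(\Omega)}\leq C_j\sum_{i=0}^j\|\cL^iu\|\qquad(u\in\mathcal D(\cL^j)).
\end{equation}

\begin{proposition}\label{Pres}
For every $b>0$ there exists $C>0$ such that, if $|\Im\zeta|\geq b$ and $|\zeta|\geq C$, then $\cL-\zeta^2$ is invertible and $\|(\cL-\zeta^2)^{-1}\|\leq C/|\zeta|$.
\end{proposition}

\begin{proof}
Let $k=|\zeta|$, let $\lambda$ be the point of $[0,\infty)$ closest to $\zeta^2$, and let $d=|\zeta^2-\lambda|$. Then $bk\leq d\leq k^2$. Let $(\cL-\zeta^2)u=f$ and set $X=\|u\|+\|f\|/d$. By \eqref{reg}, $\mathcal N_k(u)\leq CX$. The energy identity gives
$$
d\|u\|^2\leq\|f\|\,\|u\|+C\|\gamma Pu\|_\Gamma^2.
$$
If $d\geq k^{4/3}$, we use $\|\gamma Pu\|_\Gamma^2\leq C\|u\|\,\|u\|_{H^1}\leq CkX^2$. If $d\leq k^{4/3}$, we apply \eqref{tr1} to $Pu$. Here $\|(\Delta+\lambda)Pu\|\leq dX$, and the term containing $\partial_nPu=-A^\top\gamma Pu$ is absorbed for large $k$. We find $\|\gamma Pu\|_\Gamma^2\leq Ck^{2/3}X^2$.

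In both cases $\|\gamma Pu\|_\Gamma^2\leq Ck^{-1/3}dX^2$. Hence $\|u\|\leq C\|f\|/d$ for large $k$, and the Fredholm alternative gives the invertibility.
\end{proof}

It follows that only finitely many eigenvalues $\lambda$ of $\cL$ satisfy $|\Im\sqrt\lambda|\geq b_0/4$. From now on we fix:
\begin{itemize}
\item a number $b\in(b_0/4,b_0/2)$ different from all the numbers $|\Im\sqrt\lambda|$;
\item a number $b_1>b$ larger than all the numbers $|\Im\sqrt\lambda|$;
\item the monic polynomial $q$ whose roots are the eigenvalues with $|\Im\sqrt\lambda|>b$, repeated according to their algebraic multiplicities.
\end{itemize}

Let $\mathcal E$ be the algebra of entire functions $h$ such that $\zeta\mapsto h(\zeta^2)$ decays faster than any power of $|\zeta|$ in every horizontal strip. For $h\in\mathcal E$ we set
\begin{equation}\label{calc}
h(\cL)=\frac1{\pi i}\int_{\Im\zeta=b_1}h(\zeta^2)(\cL-\zeta^2)^{-1}\zeta\dd\zeta,
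\end{equation}
the line being oriented from left to right. This is the Dunford integral along a parabola that surrounds the spectrum. By Proposition \ref{Pres} and the usual contour arguments, the map $h\mapsto h(\cL)$ is multiplicative, $(zh)(\cL)=\cL h(\cL)$, and $h(z)=e^{-tz}$ gives the semigroup. Using \eqref{reg}, we obtain
\begin{equation}\label{bound}
\|h(\cL)u\|_{H^{2j}(\Omega)}\leq C_j\|u\|\int_{\Im\zeta=b_1}\langle\zeta\rangle^{2j}|h(\zeta^2)|\,|\mathrm d\zeta|\qquad(j\geq0).
\end{equation}
If $h/q$ is entire, the poles between the lines $\Im\zeta=b$ and $\Im\zeta=b_1$ are cancelled. In that case \emph{$b_1$ can be replaced by $b$ in \eqref{calc} and \eqref{bound}}.

For $k\geq1$, we define the frequency cutoff $\chi_k\in\mathcal E$ by
$$
\chi_k(\zeta^2)=\frac1{\sqrt\pi}\int_{-k}^ke^{-(\zeta-t)^2}\dd t.
$$
In any fixed horizontal strip, with $\xi=\Re\zeta$, it satisfies
\begin{equation}\label{chi}
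|\chi_k(\zeta^2)|\leq Ce^{-(|\xi|-k)_+^2},\qquad|1-\chi_k(\zeta^2)|\leq Ce^{-(k-|\xi|)_+^2}.
\end{equation}
Consequently, on any fixed horizontal line and for $p\geq0$, $S\geq0$, $0\leq\kappa\leq1/4$,
\begin{equation}\label{chiint}
\int_\R\langle\xi\rangle^p|\chi_k(\zeta^2)|\dd\xi\leq C_pk^{p+1},\qquad\int_\R e^{S|\xi|+\kappa\xi^2}|\chi_k(\zeta^2)|\dd\xi\leq Ck\,e^{Sk+S^2+2\kappa k^2}.
\end{equation}

\section{The spectral estimate for the adjoint system}\label{S3}

Throughout this section we assume \eqref{K}. Our goal is the following result.

\begin{theorem}\label{Tkey}
For every $\varepsilon>0$ there exists $k_0$ such that, for all $k\geq k_0$ and $u\in L^2(\Omega)^m$,
\begin{equation}\label{key}
\|\chi_k(\cL)u\|\leq e^{k^{1+\varepsilon}}\|B^\top\chi_k(\cL)u\|_{L^1(\omega)}+\frac12\|u\|.
\end{equation}
\end{theorem}

\subsection{Recovering the state from the observed components}

\begin{lemma}\label{Lbez}
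There exist matrices $X(t,\eta)$ and $Y(t,\eta)$, of sizes $m\times m$ and $m\times r$, with entries in $\C[t,\eta]$, such that
\begin{equation}\label{bez}
X(t,\eta)\big(tD+(1-\eta t)P\big)+Y(t,\eta)B^\top=I.
\end{equation}
Moreover, if $(z,\eta)$ is regular, $U\in\mathcal D(\cL)$ and $f=(\cL-z)U$, then
\begin{equation}\label{rep}
U=\cR f+\cK X(\cG,\eta)(\eta P-D)\gamma\cR f+\cK Y(\cG,\eta)(\partial_n+\eta\gamma)B^\top U,
\end{equation}
where the scalar operators $\cR$, $\cK$, $\cG$ act on each component.
\end{lemma}

\begin{proof}
Let $(t,\eta)\in\C^2$ and let $c\in\C^m$ satisfy $(tD+(1-\eta t)P)c=0$ and $B^\top c=0$. If $t=0$, then $Pc=0$. If $t\neq0$, we apply $I-P$ and find $c=Pc$; then $A^\top c$ is a multiple of $c$. In both cases
$$
B^\top(I-P)c=B^\top Pc=0,\qquad B^\top(A^\top)^jc=0\quad(j\geq1),
$$
and \eqref{K} gives $c=0$. Thus the $(m+r)\times m$ matrix obtained by stacking $tD+(1-\eta t)P$ and $B^\top$ has rank $m$ at every point of $\C^2$. By Hilbert's Nullstellensatz, its minors of order $m$ generate the unit ideal of $\C[t,\eta]$. The corresponding combination of adjugate matrices is a polynomial left inverse, which is \eqref{bez}.

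Now set $g=\partial_nU+\eta\gamma U$. Then $U=\cR f+\cK g$ and $\gamma U=\gamma\cR f+\cG g$. The boundary condition of $U$ reads $(D-\eta P)\gamma U+Pg=0$, that is,
$$
\big(\cG D+(1-\eta\cG)P\big)g=(\eta P-D)\gamma\cR f.
$$
Since $\cG$ commutes with constant matrices, we can substitute $t=\cG$ in \eqref{bez}. Applying the resulting identity to $g$ gives \eqref{rep}.
\end{proof}

A first consequence takes care of the roots of $q$.

\begin{lemma}\label{Llow}
For any $u\in\mathcal D(q(\cL))$, we have $\|u\|\leq C\big(\|q(\cL)u\|+\|B^\top u\|_{L^1(\omega)}\big)$.
\end{lemma}

\begin{proof}
The space $E=\ker q(\cL)$ is a finite dimensional spectral subspace, and its elements are real analytic in $\Omega$. Therefore
$$
E_0=\{u\in E:B^\top u=0\text{ a.e. in }\omega\}=\{u\in E:B^\top u=0\text{ in }\Omega\},
$$
and this space is invariant under $\cL=-\Delta$. If $E_0\neq\{0\}$, it contains an eigenfunction $U\neq0$, with some eigenvalue $z$. One of the pairs $(z,\pm i)$ is regular, and \eqref{rep} gives $U=0$, a contradiction. Hence $\|B^\top\cdot\|_{L^1(\omega)}$ is a norm on $E$. On the complementary spectral subspace, $q(\cL)$ has a bounded inverse. The lemma follows by decomposing $u$.
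\end{proof}

The second consequence is an observability estimate for the wave equation. We write $c_s(z)=\cos(s\sqrt z)$.

\begin{proposition}\label{Pwave}
There exist a polynomial $\tilde q$, which is a multiple of $q$, and $C>0$ such that, for all $h\in\mathcal E$ and $u\in L^2(\Omega)^m$,
$$
\|(qh)(\cL)u\|\leq C\int_\R e^{-b_0|s|}\big\|B^\top(\tilde q\,c_sh)(\cL)u\big\|_{H^2(\Omega)}\dd s.
$$
\end{proposition}

\begin{proof}
For $\Im\zeta=\pm b$, let $U(\zeta)=(\cL-\zeta^2)^{-1}u$. By \eqref{rep} with $(z,\eta)=(\zeta^2,1-i\zeta)$,
\begin{equation}\label{UEZ}
U(\zeta)=E(\zeta)u+Z(\zeta)B^\top U(\zeta).
\end{equation}
By Proposition \ref{Pimp}, the operators $E(\zeta):L^2(\Omega)^m\to L^2(\Omega)^m$ and $Z(\zeta):H^2(\Omega)^r\to L^2(\Omega)^m$ are holomorphic and polynomially bounded in the \emph{whole} strip $|\Im\zeta|<2b_0$. Since $U$ is even, we can replace $E$ and $Z$ by their even parts.

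We insert \eqref{UEZ} in formula \eqref{calc} for $qh$, written on the line $\Im\zeta=b$. The contribution of $E$ is zero, because the line can be moved to the real axis, where the integrand is odd.

Choose an integer $p$ such that $(1+\zeta^2)^{-p}Z(\zeta)=O(\langle\zeta\rangle^{-2})$ for $|\Im\zeta|\leq b_0$. Let $\Psi$ be the Fourier transform of this even function. Moving the line of integration to $\Im\zeta=\pm b_0$ shows that $\|\Psi(s)\|\leq Ce^{-b_0|s|}$. With the appropriate normalization of $\Psi$, Fourier inversion gives
$$
Z(\zeta)=(1+\zeta^2)^p\int_\R\Psi(s)\cos(s\zeta)\dd s\qquad(|\Im\zeta|<b_0).
$$
On the line $\Im\zeta=b$ we have $|\cos(s\zeta)|\leq e^{b|s|}$, and $U(\zeta)$ is polynomially bounded in $H^2(\Omega)^m$. Thus Fubini's theorem applies. With $\tilde q(z)=(1+z)^pq(z)$, it gives
$$
(qh)(\cL)u=\int_\R\Psi(s)B^\top(\tilde q\,c_sh)(\cL)u\dd s,
$$
and the result follows.
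\end{proof}

\subsection{A Carleman estimate without boundary conditions}

We fix a ball $\omega_0=B(x_0,R)$ such that $|\omega\cap\omega_0|>0$ and $B(x_0,4R)\Subset\Omega$. Harmonic functions below are functions of $(\sigma,x)\in\R\times\Omega$.

\begin{proposition}\label{Pcarl}
There exist $\beta>0$ and a bounded open interval $\mathcal I$ with the following property. Let $\ell\geq2$ be an integer, let $\mu$ be large enough, and let $W\in C^\infty(\R\times\overline\Omega)^r$ be harmonic. Set
$$
M_1=\sup_{\sigma\in\R}e^{-\beta\mu\sigma^2}\|W(\sigma)\|_{H^\ell(\Omega)},\qquad M_2=\sup_{\sigma\in\R}e^{-\beta\mu\sigma^2/2}\big(\|W(\sigma)\|_{H^2(\Omega)}+\|\partial_\sigma W(\sigma)\|\big).
$$
Then, with $C$ depending on $\ell$ but not on $\mu$ or $W$,
\begin{equation}\label{carl}
\int_\R e^{-\beta\mu\sigma^2}\|W(\sigma)\|_{H^2(\Omega)}\dd\sigma\leq C\left(\Big(\frac{\log\mu}\mu\Big)^{\ell-2}M_1+e^{-\mu}M_2+e^{C\mu}\|W\|_{L^2(\mathcal I\times\omega_0)}\right).
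\end{equation}
\end{proposition}

\begin{proof}
We construct a weight, apply an interior Carleman estimate, and then absorb a boundary layer.

\textbf{Step 1.} Let $\omega_1\Subset\omega_0$ be a ball. By \cite{FI}, there exists $\psi\in C^\infty(\overline\Omega)$ with $\psi>0$ in $\Omega$, $\psi=0$ on $\Gamma$ and $\nabla\psi\neq0$ in $\overline\Omega\setminus\omega_1$. Set $\Phi_0=e^{\lambda\psi}-1$. For $x\in\overline\Omega\setminus\omega_1$ and $|\xi|\leq|\nabla\Phi_0(x)|$,
$$
\Phi_0''(\nabla\Phi_0,\nabla\Phi_0)+\Phi_0''(\xi,\xi)\geq\lambda^3e^{3\lambda\psi}|\nabla\psi|^2\big(\lambda|\nabla\psi|^2-C\big).
$$
We fix $\lambda$ so that the right-hand side is positive. We then define
$$
\Phi(\sigma,x)=\Phi_0(x)-\beta\sigma^2,\qquad\beta\sigma_1^2=2\max\Phi_0+4,\qquad\mathcal I=(-2\sigma_1,2\sigma_1),
$$
with $\sigma_1>0$. On $\overline{\mathcal I}$ we have $\partial_\sigma\Phi=O(\beta^{1/2})$ and $\partial_\sigma^2\Phi=-2\beta$. We can therefore fix $\beta$ so small that, on $\overline{\mathcal I}\times(\overline\Omega\setminus\omega_1)$,
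$$
\nabla\Phi\neq0,\qquad\Phi''(\nabla\Phi,\nabla\Phi)+\Phi''(\Xi,\Xi)>0\quad\text{for }\Xi\in\R^{N+1},\ |\Xi|=|\nabla\Phi|.
$$
Under this condition, H\"ormander's Carleman estimate (\cite[Chapter 8]{Hor}, see also \cite[Section 3]{LRL}) states that, for $\mu$ large,
\begin{equation}\label{horm}
\mu^{3/2}\|e^{\mu\Phi}\widetilde W\|_{L^2}\leq C\|e^{\mu\Phi}\Delta_{\sigma,x}\widetilde W\|_{L^2}\qquad\big(\widetilde W\in C_c^\infty(\mathcal I\times(\Omega\setminus\overline{\omega_1}))\big).
\end{equation}

\textbf{Step 2.} We write
$$
V=e^{-\beta\mu\sigma^2}W,\qquad[V]_i=\|V\|_{L^2(\mathcal I;H^i(\Omega))},\qquad\mathcal O=e^{-2\mu}M_2+e^{C\mu}\|W\|_{L^2(\mathcal I\times\omega_0)}.
$$
We apply \eqref{horm} to $\widetilde W=\theta_1(\sigma)\theta_2(x)\theta_3(\mu\Phi_0(x))W$, with three smooth cutoffs:
\begin{itemize}
\item $\theta_1\in C_c^\infty(\mathcal I)$ equals $1$ on $[-\sigma_1,\sigma_1]$. For $|\sigma|\geq\sigma_1$ we have $\Phi_0-\beta\sigma^2/2\leq-2$, so its commutator contributes at most $Ce^{-2\mu}M_2$.
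\item $\theta_2$ vanishes near $\overline{\omega_1}$ and equals $1$ outside a compact subset of $\omega_0$. By Caccioppoli's inequality, its commutator contributes at most $e^{C\mu}\|W\|_{L^2(\mathcal I\times\omega_0)}$.
\item $\theta_3$ vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Its commutator is supported where $e^{\mu\Phi_0}\leq e$, so it contributes at most $C\mu^2[V]_1$.
\end{itemize}
Let $d=2\mu^{-1}\log\mu$. On the set $\{\Phi_0\geq d\}$ we have $\theta_3(\mu\Phi_0)=1$ and $e^{\mu\Phi_0}\geq\mu^2$. The regions where $\theta_1\theta_2\neq1$ are controlled directly by $\mathcal O$. We obtain
\begin{equation}\label{inner}
\|V\|_{L^2(\mathcal I\times\{\Phi_0\geq d\})}\leq C\big(\mu^{-3/2}[V]_1+\mathcal O\big).
\end{equation}

\textbf{Step 3.} The set $\{\Phi_0<d\}$ lies within distance $Cd$ of $\Gamma$. The trace inequality on the hypersurfaces parallel to $\Gamma$ gives
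$$
\|V\|_{L^2(\mathcal I\times\{\Phi_0<d\})}^2\leq Cd\,[V]_0[V]_1.
$$
Together with \eqref{inner} and Young's inequality, this yields $[V]_0\leq C(d[V]_1+\mathcal O)$. For any $\delta>0$, interpolation gives $d[V]_1\leq\delta[V]_0+C_\delta d^\ell[V]_\ell$. Hence $[V]_0\leq C(d^\ell[V]_\ell+\mathcal O)$. A second interpolation gives
$$
[V]_2\leq C\big(d^{-2}[V]_0+d^{\ell-2}[V]_\ell\big)\leq C\big(d^{\ell-2}M_1+\mu^2\mathcal O\big).
$$
This bounds the part of the integral in \eqref{carl} over $\mathcal I$. The remaining part is at most $M_2\int_{|\sigma|>\sigma_1}e^{-\beta\mu\sigma^2/2}\dd\sigma\leq Ce^{-\mu}M_2$.
\end{proof}

The local term in \eqref{carl} will be estimated by analyticity.

\begin{lemma}\label{Lloc}
There exist $C>0$ and $\theta\in(0,1)$ such that, if $G$ is harmonic in $(-1,1)\times\Omega$ with $\|G\|_{L^2((-1,1)\times\Omega)}\leq M$, then $f=G(0,\cdot)$ satisfies
$$
\|\Delta^if\|_{L^2(\omega_0)}\leq C^{i+1}(2i)!\,\|f\|_{L^1(\omega)}^\theta M^{1-\theta}\qquad(i\geq0).
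$$
\end{lemma}

\begin{proof}
By the interior estimates for harmonic functions, $f$ extends holomorphically to a fixed complex neighborhood of $\overline{B(x_0,4R)}$, where $|f|\leq CM$. We use the following result of Vessella \cite{Ves}, in the form of \cite[Theorem 4]{AEWZ}. If $f$ is analytic in a ball $B_{2\rho}$ and its derivatives of order $j$ are bounded there by $M'j!\,(c\rho)^{-j}$ for all $j$, and if $E\subset B_\rho$ has positive measure, then
$$
\|f\|_{L^\infty(B_\rho)}\leq C\|f\|_{L^1(E)}^{\theta}M'^{\,1-\theta},
$$
where $C$ and $\theta\in(0,1)$ do not depend on $f$ or $M'$. We apply it with $\rho=2R$ and $E=\omega\cap\omega_0$. The two-constants theorem, used successively in each complex variable, extends this bound, with a smaller $\theta$, to polydiscs of a fixed radius centered at the points of $\omega_0$. Cauchy's inequalities conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Tkey}}

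We may assume that $\|u\|=1$ and $\varepsilon\in(0,1)$. For $k$ large we set
$$
\mu=k^{1+\varepsilon},\qquad\kappa=\frac1{4\beta\mu},\qquad f=B^\top\chi_k(\cL)u,\qquad w_s=B^\top(\tilde q\,c_s\chi_k)(\cL)u\quad(s\in\R).
$$
We will prove \eqref{key} with $2\varepsilon$ in place of $\varepsilon$, which is enough. In view of Proposition \ref{Pwave}, we have to estimate $w_s$. In Step 1 we write $w_s$ as a Gaussian average of a harmonic function. In Step 2 we bound the local term of this function by $f$. In Step 3 we conclude.

\textbf{Step 1.} For $s,\sigma\in\R$, we define
$$
g_{s,\sigma}(z)=\tilde q(z)\cos(s\sqrt z)\cosh(\sigma\sqrt z)e^{-\kappa z},\qquad W_s(\sigma)=B^\top(g_{s,\sigma}\chi_k)(\cL)u.
$$
The function $W_s$ is smooth on $\R\times\overline\Omega$. It is harmonic, because $\partial_\sigma^2g_{s,\sigma}=zg_{s,\sigma}$ and $\cL$ acts as $-\Delta$. From $\int_\R e^{-\beta\mu\sigma^2}\cosh(\sigma\zeta)\dd\sigma=(\pi/\beta\mu)^{1/2}e^{\kappa\zeta^2}$, we get
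\begin{equation}\label{gauss}
w_s=\Big(\frac{\beta\mu}\pi\Big)^{1/2}\int_\R e^{-\beta\mu\sigma^2}W_s(\sigma)\dd\sigma.
\end{equation}
Since $q$ divides $\tilde q$, we can use \eqref{bound} on the line $\zeta=\xi+ib$. On this line,
$$
|\cos(s\zeta)|\leq e^{b|s|},\qquad|\cosh(\sigma\zeta)|,\ |\sinh(\sigma\zeta)|\leq e^{|\sigma\xi|},\qquad|e^{-\kappa\zeta^2}|\leq Ce^{-\kappa\xi^2}.
$$
Moreover, $|\sigma\xi|\leq\beta\mu\sigma^2+\kappa\xi^2$ and $|\sigma\xi|\leq\beta\mu\sigma^2/2+2\kappa\xi^2$. Let $p=2\deg\tilde q+1$ and let $\ell\geq2$ be even. By \eqref{chiint} and $\kappa k^2\leq Ck$, the quantities of Proposition \ref{Pcarl} for $W_s$ satisfy
\begin{equation}\label{M12}
M_1\leq C_\ell\,e^{b|s|}k^{\ell+p},\qquad M_2\leq e^{b|s|}e^{Ck}.
\end{equation}
In the same way,
\begin{equation}\label{crude}
\|w_s\|_{H^2(\Omega)}\leq Ce^{b|s|}k^{p+2}.
\end{equation}
We fix $\ell$ so large that
\begin{equation}\label{ell}
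\mu^{1/2}\Big(\frac{\log\mu}\mu\Big)^{\ell-2}k^{\ell+p}=(\log\mu)^{\ell-2}\,k^{\,p+\frac52(1+\varepsilon)-\ell\varepsilon}\longrightarrow0\qquad(k\to\infty).
\end{equation}
We denote by $C_0$ the constant in \eqref{carl} for this value of $\ell$.

\textbf{Step 2.} Let $|s|\leq k^\varepsilon$ and $\sigma\in\mathcal I$, and write $g_{s,\sigma}(z)=\sum_{i\geq0}g_iz^i$. Multiplying the majorant series of the four factors, we find
\begin{equation}\label{maj}
\sum_{i\geq0}|g_i|\rho^{2i}\leq Ce^{S\rho+\kappa\rho^2}\quad(\rho\geq0),\qquad S=k^\varepsilon+2\sigma_1+1.
\end{equation}
For an integer $J\geq1$, let $r_J(z)=\sum_{i>J}g_iz^i$. Then
$$
W_s(\sigma)=\sum_{i=0}^Jg_i(-\Delta)^if+B^\top(r_J\chi_k)(\cL)u.
$$
By \eqref{maj} with $\rho=2|\zeta|$, we have $|r_J(\zeta^2)|\leq C4^{-J}e^{2S|\zeta|+4\kappa|\zeta|^2}$. Since $Sk+S^2+\kappa k^2\leq C\mu$, estimates \eqref{bound} and \eqref{chiint} give
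$$
\|(r_J\chi_k)(\cL)u\|\leq4^{-J}e^{C_1\mu},
$$
with $C_1$ independent of $J$. We choose $J=\lceil(C_0+C_1+1)\mu\rceil$.

The function $f$ is the value at $\sigma=0$ of the harmonic function $B^\top(\cosh(\sigma\sqrt{\cdot}\,)\chi_k)(\cL)u$. By \eqref{bound} and \eqref{chiint}, the norm of this function in $L^2((-1,1)\times\Omega)$ is at most $e^{Ck}$. Lemma \ref{Lloc} and \eqref{maj} with $\rho=1$ then yield
$$
\Big\|\sum_{i=0}^Jg_i(-\Delta)^if\Big\|_{L^2(\omega_0)}\leq e^{C\mu\log\mu}\|f\|_{L^1(\omega)}^\theta.
$$
Using Young's inequality, we conclude that
\begin{equation}\label{local}
e^{C_0\mu}\|W_s\|_{L^2(\mathcal I\times\omega_0)}\leq Ce^{-\mu}+e^{C\mu\log\mu}\|f\|_{L^1(\omega)}\qquad(|s|\leq k^\varepsilon).
\end{equation}

\textbf{Step 3.} Below, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in $u$ and $s$. We combine \eqref{gauss}, \eqref{carl}, \eqref{M12}, \eqref{ell} and \eqref{local}. Since $k/\mu\to0$, we obtain
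$$
\|w_s\|_{H^2(\Omega)}\leq o(1)\,e^{b|s|}+e^{C\mu\log\mu}\|f\|_{L^1(\omega)}\qquad(|s|\leq k^\varepsilon).
$$
For the other values of $s$, estimate \eqref{crude} and $b<b_0$ give
$$
\int_{|s|>k^\varepsilon}e^{-b_0|s|}\|w_s\|_{H^2(\Omega)}\dd s\leq Ck^{p+2}e^{-(b_0-b)k^\varepsilon}=o(1).
$$
Proposition \ref{Pwave} with $h=\chi_k$ now shows that $\|q(\cL)\chi_k(\cL)u\|\leq o(1)+e^{C\mu\log\mu}\|f\|_{L^1(\omega)}$. By Lemma \ref{Llow}, a bound of the same form holds for $\|\chi_k(\cL)u\|$. For $k$ large we have $o(1)\leq1/2$ and $C\mu\log\mu\leq k^{1+2\varepsilon}$, which ends the proof. \qed

\section{Proof of the main results}\label{S4}

\subsection{Final state observability}

We pass from Theorem \ref{Tkey} to \eqref{obs} by the telescoping argument of Miller \cite{Mil}.

\begin{lemma}\label{Lobs}
Assume \eqref{K} and let $\alpha>1$. There exist $\tau_0>0$ and $C>0$ such that \eqref{obs} holds for all $T\in(0,\tau_0]$ and all $\varphi_0\in L^2(\Omega)^m$.
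\end{lemma}

\begin{proof}
Let $\varphi(t)=e^{-t\cL}\varphi_0$ and $t\in(0,1]$. For real $\xi$ we have $(k-|\xi|)_+^2+t\xi^2\geq tk^2/3+t\xi^2/2$. Thus \eqref{bound} and \eqref{chi} give
$$
\|\varphi(t)-\chi_k(\cL)\varphi(t)\|\leq Ct^{-1/2}e^{-tk^2/3}\|\varphi_0\|.
$$
We fix $\varepsilon\in\big(0,\frac{\alpha-1}{\alpha+1}\big)$ and apply Theorem \ref{Tkey} to $u=\varphi(t)$. After absorbing $\frac12\|\varphi(t)\|$, we get, for $k\geq k_0$,
$$
\|\varphi(t)\|\leq Ce^{k^{1+\varepsilon}}\big(\|B^\top\varphi(t)\|_{L^1(\omega)}+t^{-1/2}e^{-tk^2/3}\|\varphi_0\|\big).
$$
Let $\tau\in(0,1]$. For $t\in(\tau/2,\tau)$ we have $\|\varphi(\tau)\|\leq C\|\varphi(t)\|$, and averaging in $t$ gives
$$
\|\varphi(\tau)\|\leq\frac C\tau e^{k^{1+\varepsilon}}\Big(\int_0^\tau\|B^\top\varphi(t)\|_{L^1(\omega)}\dd t+e^{-\tau k^2/6}\|\varphi_0\|\Big).
$$
We choose $k=\tau^{-\alpha/(1+\varepsilon)}$ and set $\rho(\tau)=\exp(-2\tau^{-\alpha})$. Our choice of $\varepsilon$ ensures that $\tau k^2=\tau^{-\alpha'}$ with $\alpha'>\alpha$. Hence there exists $\tau_0\in(0,1]$ such that, for $\tau\leq\tau_0$,
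$$
k\geq k_0,\qquad C\tau^{-1}e^{k^{1+\varepsilon}}\leq1/\rho(\tau),\qquad e^{-\tau k^2/6}\leq\rho(\tau/2).
$$
Applying the previous inequality with $\varphi(\tau)$ as initial condition, we obtain
$$
\rho(\tau)\|\varphi(2\tau)\|-\rho(\tau/2)\|\varphi(\tau)\|\leq\int_\tau^{2\tau}\|B^\top\varphi(t)\|_{L^1(\omega)}\dd t.
$$
We sum over $\tau=2^{-j}T$, $j\geq1$. The left-hand side telescopes to $\rho(T/2)\|\varphi(T)\|$, and \eqref{obs} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The solutions of \eqref{sys} and \eqref{adj} satisfy
\begin{equation}\label{dual}
\int_\Omega y(T)\cdot\varphi_0\dd x=\int_\Omega y_0\cdot\varphi(T)\dd x+\iint_{\omega\times(0,T)}v(t)\cdot B^\top\varphi(T-t)\dd x\dd t.
\end{equation}
Assume \eqref{K} and $T\leq\tau_0$, and consider real $\varphi_0$. By Lemma \ref{Lobs}, the linear form $B^\top\varphi(T-\cdot)\mapsto-\int_\Omega y_0\cdot\varphi(T)\dd x$ is well defined on a subspace of $L^1(\omega\times(0,T))^r$, with norm at most $e^{C/T^\alpha}\|y_0\|$. By the Hahn--Banach theorem, it is represented by a function $v\in L^\infty(\omega\times(0,T))^r$ with the same bound. Then \eqref{dual} gives $y(T)=0$. If $T>\tau_0$, we control on $(0,\tau_0)$ and extend $v$ by zero.

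Assume now that \eqref{K} fails, and let $c\neq0$ be orthogonal to the columns of the matrix in \eqref{K}. There are two cases.
\begin{itemize}
\item If $Pc=0$, then $B^\top c=0$. We take $e=c$ and a nonzero solution $w$ of the scalar heat equation with the Dirichlet condition.
\item If $Pc\neq0$, the Cayley--Hamilton theorem shows that the complex span of the vectors $(A^\top)^jPc$, $j\geq0$, is contained in $\operatorname{ran}P\cap\ker B^\top$. It contains an eigenvector $e$ of $A^\top$, with some eigenvalue $a\in\C$. We take a nonzero solution $w$ of the scalar heat equation with the condition $\partial_nw+aw=0$.
\end{itemize}
In both cases $\varphi=we$ solves \eqref{adj} and $B^\top\varphi=0$. Moreover $\varphi(T)\neq0$, by analyticity in time. Choose a real $y_0$ with $\int_\Omega y_0\cdot\varphi(T)\dd x\neq0$. By \eqref{dual}, the norm $\|y(T)\|$ is bounded from below by a positive constant independent of $v$. This excludes both null and approximate controllability. \qed

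\subsection{Proof of Theorem \ref{T2}}

Since $A=A^\top$, the operator $\cL$ is self-adjoint and bounded from below, and its boundary conditions are those of \eqref{sys}. It is enough to consider large values of $\Lambda$. Let $k=2\sqrt\Lambda$. By \eqref{chi}, every eigenvalue $\lambda\leq\Lambda$ satisfies $|1-\chi_k(\lambda)|\leq Ce^{-k^2/4}\leq1/4$. Hence we can write $u=\chi_k(\cL)u'$ with $\|u'\|\leq\frac43\|u\|$. Theorem \ref{Tkey} applied to $u'$ gives
$$
\|u\|\leq e^{k^{1+\varepsilon}}\|B^\top u\|_{L^1(\omega)}+\tfrac23\|u\|.
$$
Since $k^{1+\varepsilon}\leq\Lambda^{1/2+\varepsilon}$ for large $\Lambda$, the result follows. \qed

\subsection{Proof of Theorem \ref{T3}}

We may assume that $y_*=0$. We apply the linear control on a sequence of shrinking intervals, in the manner of \cite{ACU}.

Let $p_t(x,x')$ be the Neumann heat kernel of $\Omega$. For $t\leq1$, it satisfies $0\leq p_t(x,x')\leq Ct^{-N/2}e^{-|x-x'|^2/(Ct)}$ (see \cite[Theorem 3.2.9]{Dav}). Therefore
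$$
\sup_{x\in\overline\Omega}\int_0^t\int_\Gamma p_s(x,x')\dd x'\dd s\leq C\sqrt t.
$$
We obtain weak solutions of \eqref{sysNL} by solving
$$
y(t)=\int_\Omega p_t(\cdot,x')y_0(x')\dd x'+\int_0^t\!\int_\omega p_{t-s}(\cdot,x')Bv(x',s)\dd x'\dd s-\int_0^t\!\int_\Gamma p_{t-s}(\cdot,x')F(y(x',s))\dd x'\dd s
$$
in the space of bounded continuous functions on $\overline\Omega\times(0,\tau]$. By the contraction principle, there exist $\tau_*,\rho_*>0$ such that, if $\tau\leq\tau_*$ and $\rho:=\|y_0\|_{L^\infty}+\|v\|_{L^\infty}\leq\rho_*$, there is a solution with $\|y\|_{L^\infty}\leq C\rho$.

The same holds when $F(y)$ is replaced by $Ay$, and this gives the solution $y^{\rm lin}$ of \eqref{sys} with $P=I$. Since $|F(y)-Ay|\leq C|y|^2$ near $0$, subtraction gives
$$
\|y-y^{\rm lin}\|_{L^\infty}\leq C\sqrt\tau\big(\|y-y^{\rm lin}\|_{L^\infty}+\rho^2\big).
$$
After decreasing $\tau_*$, we deduce
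\begin{equation}\label{quad}
\|y-y^{\rm lin}\|_{L^\infty}\leq C\rho^2.
\end{equation}

Let $t_0=0$ and $t_{j+1}=t_j+c\,2^{-j/4}$, with $c>0$ chosen so that $T'=\lim t_j\leq\min(T,\tau_*)$. On $(t_j,t_{j+1})$ we use the control $v_j$ given by Theorem \ref{T1}, with $\alpha=2$, for the linear system starting from $y(t_j)$. Set $\rho_j=\|y(t_j)\|_{L^\infty}+\|v_j\|_{L^\infty}$. As long as $\rho_j\leq\rho_*$, estimate \eqref{quad} gives $\|y(t_{j+1})\|_{L^\infty}\leq C\rho_j^2$. The bound on the control then gives
$$
\rho_{j+1}\leq e^{K2^{j/2}}\rho_j^2,\qquad\rho_0\leq K\delta,
$$
for some constant $K$ depending on $T$. Since $\sum_{j\geq0}2^{-j/2-1}\leq2$, induction yields
$$
\rho_j\leq\big(Ke^{2K}\delta\big)^{2^j}.
$$
If $Ke^{2K}\delta\leq\min(\rho_*,1/2)$, the construction can be continued for all $j$. The resulting control is bounded, and $y(t)\to0$ uniformly as $t\to T'$. Extending $y$ and $v$ by zero to $[T',T]$ ends the proof. \qed

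\end{document}
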